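\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand\Cay{\operatorname{Cay}}
\newcommand\Z{\mathbb Z}

\title{Cyclic Commutator Subgroups of Arbitrary Order\\ and Hamilton Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobson, Gavlas, Morris and Witte proved that a connected graph $X$ of order at least~$3$, other than the Petersen graph, is hamiltonian if it has a transitive group $G$ of automorphisms whose commutator subgroup $G'$ is cyclic of prime-power order. This paper allows $G'$ to be cyclic of any order. If $|G'|$ has $\omega$ distinct prime factors, we require that $G'$ have at least $\omega^C$ orbits, where $C$ is an absolute constant. The same conclusion then holds, except possibly when $\omega\ge2$ and $X/G'$ is one of an explicit class of long, narrow graphs of even order.
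\end{abstract}

\section{Introduction}

Only four connected vertex-transitive graphs of order at least~$3$ are known to have no Hamilton cycle. One way to approach the general problem is to assume that the graph has a transitive group $G$ of automorphisms whose commutator subgroup $G'$ is cyclic. When $|G'|$ is a prime power, K.~Keating and D.~Witte \cite{KW} settled the case of Cayley graphs. E.~Dobson, H.~Gavlas, J.~Morris and D.~Witte \cite{DGMW} then showed that, among all such graphs of order at least~$3$, only the Petersen graph fails to be hamiltonian.

Later work on cyclic $G'$ of other orders concerns Cayley graphs. These are hamiltonian if $G$ is nilpotent (E.~Ghaderpour and D.~W.~Morris \cite{GM}), if $|G|$ is odd and $|G'|$ has two prime factors \cite{Modd}, or if $|G'|=2p$ for an odd prime~$p$ \cite{M2p}. Groups of square-free order have cyclic commutator subgroup, and F.~Lehner, F.~Maghsoudi and B.~Miraftab \cite{LMM} recently completed the case where the order has four prime factors. In another direction, F.~Maghsoudi, D.~Maru\v si\v c and B.~Miraftab \cite{MMM} settled vertex-transitive graphs of prime-power order.

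Here $|G'|$ may have any number of prime factors, and the graph need not be a Cayley graph. The quotient $X/G'$ is a Cayley graph $\Cay(A;S)$ on the abelian group $A$ that $G$ induces on the $G'$-orbits. Write $a^{[h]}=\{a^j:|j|\le h\}$. We call $X/G'$ \emph{narrow} if there is some $a\in S$ such that
\[ |A:\langle a\rangle|\le4 \qquad\text{and}\qquad s^2\in a^{[50]}\ \text{ for every } s\in S .\]
A narrow graph of order $m$ has bounded valency and diameter at least $m/400-1$. Prisms are typical examples.

\begin{thm}\label{main}
There is an absolute constant $C\ge2$ with the following property. Let $X$ be a connected graph of order at least~$3$, and let $G$ be a transitive group of automorphisms of $X$ such that $G'$ is cyclic. Let $\omega$ be the number of primes dividing $|G'|$, and let $m$ be the number of $G'$-orbits. If $m\ge\omega^C$, then one of the following holds:
\begin{enumerate}
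\item $X$ is hamiltonian;
\item $X$ is the Petersen graph;
\item $\omega\ge2$, $m$ is even, and $X/G'$ is narrow.
\end{enumerate}
\end{thm}

For $\omega\le1$ the hypothesis on $m$ is vacuous, and the statement is the theorem of \cite{DGMW}, which we quote for that case. Graphs of odd order give no exceptions.

\begin{cor}
Let $X$, $G$, $m$ and $\omega$ be as above. If $X$ has odd order $n$ and $m\ge\omega^C$, then $X$ is hamiltonian. In particular, $m\ge(\log_2n)^C$ suffices.
\end{cor}

The commutator subgroup of a nontrivial group of square-free order is cyclic and proper \cite[Thm.~9.4.3]{Hall}, so we also have the following.

\begin{cor}
Let $k\ge2$. If $|G|$ is a product of $k$ distinct primes, each at least $k^C$, then every connected Cayley graph on $G$ is hamiltonian.
\end{cor}

One would like to remove both the bound on $m$ and the third alternative. We have not been able to do so (see Remark~\ref{limit}).

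Varying a Hamilton cycle of a quotient until it lifts is the method of D.~Maru\v si\v c \cite{Mar}, E.~Durnberger \cite{Dur} and \cite{KW}. Hamilton cycles that differ locally are also compared in \cite{flows}, and parallel edges of a quotient are exploited in \cite{ADP} and \cite{DGMW}. We pass to a quotient in which some generators are central, construct there a Hamilton cycle with many independent variations, and select among them with a sieve.

\section{Assumptions and Definitions}

\begin{assum}
All graphs and groups are finite. The graph $X$ is connected, $G$ is a transitive group of automorphisms of $X$, and $N=G'$ is cyclic. We write $X/N=\Cay(A;S)$, where $S=S^{-1}$, $1\notin S$ and $|A|=m$.
\end{assum}

Every subgroup of $N$ is normal in $G$. A normal subgroup that fixes one vertex fixes them all, so $N$ acts semiregularly.

\begin{defn}
Let $K\le N$, and suppose no edge joins two vertices of one $K$-orbit. We regard $X/K$ as a multigraph, with one edge for each $K$-orbit of edges. The \emph{voltage} of a closed walk in $X/K$ is the element of $K$ that carries the start of a lift to its end. A \emph{digon} is a closed walk of length two.
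\end{defn}

Since $K$ is abelian, the voltage is an additive function of the net number of times each edge is traversed. Applying $g\in G$ to a closed walk conjugates its voltage by~$g$.

\begin{lem}[cf.~\cite{WG}]\label{fgl}
If $X/K$ has a Hamilton cycle of length at least~$3$ whose voltage generates $K$, then $X$ is hamiltonian.
\end{lem}

\begin{proof}
Traverse the cycle $|K|$ times, and lift.
\end{proof}

\begin{lem}\label{cayley}
Suppose the $N$-orbits contain no edges, and $K\le N$ contains the voltage of every digon of $X/N$. Then the simple graph underlying $X/K$ is $\Cay(\Gamma;S)$, for a group $\Gamma$ generated by a copy of $S$, with $\Gamma'\cong N/K$ and $\Gamma/\Gamma'=A$. The group $G$ induces the left translations of $\Gamma$.

If $|N/K|$ is even, then $A$ is the union of three subgroups of index~$2$. In particular, $|\Gamma|$ is odd if $m$ is odd.
\end{lem}

\begin{proof}
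A vertex of $X/K$ above $v\in A$ has exactly one neighbor above $vs$, for each $s\in S$. Thus $s$ defines a permutation of $V(X/K)$ that commutes with $G$. These permutations generate a transitive group $\Gamma$. Two commuting transitive groups are the left and right regular representations of one group, and the first assertions follow. If $|\Gamma'|$ is even, then commutation in $\Gamma/(\Gamma')^2$ is a nonzero alternating bilinear map $A\times A\to\Z_2$. Hence $A$ maps onto $\Z_2\times\Z_2$.
\end{proof}

\begin{defn}
A $4$-cycle $Q$ is \emph{switchable} in a $2$-factor $F$ if its edges lie alternately in and out of $F$. To \emph{switch} $Q$ is to replace $F$ by the symmetric difference of $F$ and $Q$.
\end{defn}

\begin{lem}\label{merge}
Let $\mathcal Q$ be a set of edge-disjoint switchable $4$-cycles whose union with $F$ is connected. Then switching some of them yields a Hamilton cycle.
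\end{lem}

\begin{proof}
While the $2$-factor is disconnected, some unused member of $\mathcal Q$ meets two of its cycles. Switching that member merges them.
\end{proof}

\section{Preliminaries on sieving and lifting}

This section has two independent results. The first lets us treat all the prime factors of $|N|$ at once. It uses a weak form of the fundamental lemma of sieve theory.

\begin{thm}[{\cite[Fundamental Lemma 6.3]{IK}}]\label{fund}
There is an absolute constant $D\ge1$ with the following property. Let $z\ge2$, and let $q$ be a product of distinct primes less than $z$. Then there are numbers $\lambda_d\in[-1,1]$, for $d\mid q$, which vanish for $d>z^D$, such that
\[ \sum_{d\mid q}\frac{\lambda_d}d\ge\frac12\prod_{p\mid q}\Bigl(1-\frac1p\Bigr), \]
and $\sum_{d\mid n}\lambda_d$ is $1$ for $n=1$ and at most $0$ for every other divisor $n$ of $q$.
\end{thm}

\begin{lem}\label{sieve}
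There is an absolute constant $c_0$ with the following property. Let $\nu\ge2$ and $k\ge\nu^{c_0}$ be integers, and let $\Pi$ be a set of at most $\nu$ primes. Let $v,\delta_1,\dots,\delta_J$ be integers such that each prime in $\Pi$ fails to divide at least $k$ of the $\delta_i$. Then some sum $v+\sum_{i\in I}\delta_i$ is divisible by no prime in $\Pi$.
\end{lem}

\begin{proof}
Choose $I$ uniformly at random, and call the sum $V$. If $d$ is a product of distinct primes of $\Pi$, then
\[ \Bigl|\Pr(d\mid V)-\frac1d\Bigr|\le\frac1d\sum_{\xi=1}^{d-1}\prod_i\Bigl|\cos\frac{\pi\xi\delta_i}d\Bigr|\le e^{-k/d^2}, \]
because each product has at least $k$ factors bounded by $\cos(\pi/d)$. For $p\in\Pi$, keep only $k$ factors with $p\nmid\delta_i$, and apply the inequality of arithmetic and geometric means. This gives
\[ \Pr(p\mid V)\le\frac1p\sum_{\xi\bmod p}\Bigl|\cos\frac{\pi\xi}p\Bigr|^k\le\frac1p\sum_{\xi\in\Z}e^{-\pi k\xi^2/p^2}\le\frac1p+\frac1{\sqrt k}. \]
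Suppose $k\ge z^{2D+1}$. Use Theorem~\ref{fund} and the first estimate for the primes of $\Pi$ below $z$, and the second estimate for the others. The probability that no prime of $\Pi$ divides $V$ is at least
\[ \frac12\prod_{p<z}\Bigl(1-\frac1p\Bigr)-z^De^{-z}-\frac{2\nu}z . \]
By Mertens' theorem, the first term is at least a positive constant times $1/\log z$. So the expression is positive when $z$ is a large constant times $\nu^2$.
\end{proof}

The second result deals with edges inside the orbits. B.~Alspach \cite{Als} proved lifting theorems of this kind for Hamilton cycles that have odd length or lift to a cycle (see also \cite{AP}, \cite{ADP}), and the two-strand construction below follows that line of work. We need a version with neither restriction.

\begin{lem}\label{ring}
Let $M$ be a nontrivial cyclic group that acts semiregularly on a graph $Y$. Suppose that for each orbit there is a generator $\mu$ of $M$ such that every vertex $y$ of the orbit is adjacent to $\mu y$. If $Y/M$ has a Hamilton cycle of length at least $1000$, then $Y$ is hamiltonian.
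\end{lem}

\begin{proof}
Identify $M$ with $\Z_d$. Along any path of $Y/M$, we may label each orbit by $\Z_d$, compatibly with the action, so that equal labels in consecutive orbits are joined by an edge, called a \emph{spoke}. If $d=2$, then $Y$ has a spanning ladder, so assume $d\ge3$. For each orbit fix a generator as in the statement, up to sign, and call it the \emph{step}. We regard the orbit as the cycle that its step defines.

Let $\alpha\ne0$. An orbit with step $\beta$, of either sign, is covered by the two paths
\[ z,\ z+\beta,\ \dots,\ z+\alpha-\beta \qquad\text{and}\qquad z+\alpha,\ z+\alpha+\beta,\ \dots,\ z-\beta . \]
Thus two \emph{strands} that enter an orbit at vertices differing by $\alpha$ can cover it and leave at vertices differing by $\alpha$. In this way they can cover any string of orbits. An orbit of step $\alpha$ at an end of the string can instead be covered by one path that joins the strands. If both ends have step $\alpha$, we obtain a single cycle. So we may assume that consecutive orbits on the given Hamilton cycle have different steps.

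\smallskip
\emph{Case 1. Some ordered pair $(\beta,\alpha)$ of consecutive steps occurs twice.}
Cut the Hamilton cycle at one occurrence. The resulting path begins with step $\alpha$, ends with step $\beta$, and has consecutive interior orbits $U,U'$ with steps $\beta,\alpha$. The construction above covers the orbits up to $U$ by a path $P$ from $0$ to $\alpha$ in $U$. For any $y$, it covers the remaining orbits by a path $P'$ from $y$ to $y+\beta$ in $U'$. Note that $P$ runs along both arcs of $U$ in the direction from $0$ to $\alpha$, and similarly for $P'$.

Suppose $y,y+\beta\notin\{0,\alpha\}$. Write $\alpha=a\beta$ and $\beta=b\alpha$, choosing the sign of $\beta$ so that $2\le a\le d/2$ and $2\le b\le d-2$. Put
\[ E=\{j\beta:1\le j\le a-2\},\qquad E'=\{-j\alpha:1\le j\le b-2\}. \]
Then $P$ crosses the edge $\{y,y+\beta\}$ of $U$ starting from $y$ if and only if $y\in E$. Likewise, $P'$ crosses the edge $\{0,\alpha\}$ of $U'$ starting from $0$ if and only if $y\in E'$. Every element of $E\cup E'$ is a permitted value of $y$. If $y$ lies in exactly one of the two sets, then deleting these two edges and adding the spokes at $0,\alpha,y,y+\beta$ gives a Hamilton cycle.

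It remains to see that $E\ne E'$. Otherwise $a=b$, so $a^2\equiv1\pmod d$. If $a=2$, then $d=3<2a$. If $a=3$, then $\beta=-\alpha$. If $a\ge4$, then two elements of $E'$ differ by $a\beta$, and no two elements of $E$ do. Each case is a contradiction.

\smallskip
\emph{Case 2. No ordered pair occurs twice.}
There are at least $32$ different steps, so $d\ge64$. Write $\|z\|$ for the least absolute value of an integer representing $z$. Take consecutive orbits $U,U'$, with steps $\beta,\gamma$. The product $\|\beta/\gamma\|\,\|\gamma/\beta\|$ exceeds $1$ and is $\pm1$ modulo $d$, so we may assume $\|\beta/\gamma\|\ge7$. Choose a third orbit whose step $\alpha$ satisfies $\|\alpha/\gamma\|\ge7$.

Send two strands from the ends of an edge of this third orbit through all the other orbits, meeting $U$ before $U'$. They return at the ends of an edge. By changing the sign of the step in a fourth orbit if necessary, we make these two edges different. Deleting them from the third orbit gives a $2$-factor. After translation, the strands pass from $U$ to $U'$ at $0$ and $\alpha$. This can be done for either sign of $\gamma$. We may assume that neither sign gives a Hamilton cycle, so there are two cycles, one for each strand. Orient them along the strands. Both run through $U$ in direction $\beta$ and through $U'$ in direction $\gamma$. The vertices $0,\alpha$ divide each of $U,U'$ into two arcs, one for each cycle.

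For $y\in\Z_d$, put $p=y$, $q=y+\beta$, $r=y+\gamma$ and $s=y+\beta+\gamma$. We use primes for vertices of $U'$. Call $y$ \emph{good} if $p,q,r,s\notin\{0,\alpha\}$, and call $y$ a \emph{change} if the edges $p'r'$ and $q's'$ lie in different arcs. There are $2\min(\|\alpha/\gamma\|,\|\beta/\gamma\|)\ge14$ changes. At most eight values of $y$ are not good, and the good ones form at most four runs in the cyclic order $0,\beta,2\beta,\dots$. So some run contains two changes; take two successive ones. Throughout a run, each of the edges $pq$ and $rs$ of $U$ stays in a fixed arc.

For one of these two changes, we replace $pq$, $rs$, $p'r'$, $q's'$ by the spokes at $p,q,r,s$.

Suppose $pq$ and $rs$ lie in different arcs. At one of the two changes, $pq$ and $p'r'$ lie on the same cycle; use that one. The deletion leaves paths with ends
\[ (q,p'),\quad (r',p),\quad (s,q'),\quad (s',r). \]

Suppose instead that they lie in the same arc, and use either change. Replacing $(y,\gamma)$ by $(y+\gamma,-\gamma)$ interchanges $pq$ and $rs$, so we may assume that their strand meets $pq$ first. The deletion leaves paths with ends
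\[ (q,r),\ (s,q'),\ (s',p),\ (r',p') \qquad\text{or}\qquad (q,r),\ (s,p'),\ (r',p),\ (s',q'). \]
In all three cases the spokes join the four paths into one cycle.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By \cite{DGMW}, it suffices to find a Hamilton cycle under the following assumption.

\begin{assum}\label{big}
At most $\nu$ primes divide $|N|$, where $\nu\ge2$ and $m\ge\nu^C$. Either $m$ is odd or $X/N$ is not narrow. Put $k=\lceil\nu^{c_0}\rceil$ and $L=m^{1/10}$. By taking $C$ large, we ensure that $L$ exceeds any fixed polynomial in $k$, $\nu$ and $\log m$ that is needed below.
\end{assum}

We use induction on $|N|$. Suppose some vertex $x$ is adjacent to $\mu x$, with $\mu\in N$. Then $X/\langle\mu\rangle$ satisfies Assumption~\ref{big}, with the same quotient $\Cay(A;S)$, so it is hamiltonian. Each vertex $y$ of the orbit $g\langle\mu\rangle x$ is adjacent to $g\mu g^{-1}y$, so Lemma~\ref{ring} applies. From now on, therefore, the $N$-orbits contain no edges.

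\begin{defn}
A symmetric set $S_0\subset S$ will be chosen later. It will be a minimal symmetric generating set of a subgroup of $A$ of order at least $L$. Let $K\le N$ be generated by the voltages of all digons of $X/N$ and of all closed walks $v,vc,vcs,vs,v$ with $c\in S_0$ and $s\in S$. Put $Z=X/K$, and let $\Gamma$ be as in Lemma~\ref{cayley}. The subgroup $H=\langle S_0\rangle$ of $\Gamma$ is central.

Fix an oriented Hamilton cycle $W=(w_i)$ in the abelian Cayley graph $\Cay(H;S_0)$ (see \cite{CQ}). Its translates $gW$ are \emph{rows}. For $s\in S$, an \emph{$s$-square} is a translate of a closed walk
\[ w_i,\ w_{i+1},\ w_{i+1}s,\ w_is,\ w_i . \]
For a prime $p$ dividing $|K|$, let $\varphi_p$ denote voltage in $K/K^p\cong\Z_p$. Call $p$ \emph{simple} if $\varphi_p$ vanishes on all digons of $Z$. In that case $\varphi_p$ does not depend on choices among parallel edges, and we write $f_s(i)$ for its value on the displayed walk.
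\end{defn}

Let $p$ be simple. By minimality, $W$ uses every element of $S_0$ or its inverse. Hence the definition of $K$ shows that some $f_s(i)$ is nonzero. Translation by $g\in\Gamma$ multiplies $\varphi_p$ by a scalar $\chi(g)$. The map $\chi\colon\Gamma\to\Z_p^*$ is a homomorphism, so it factors through $A$.

We shall also need a symmetric set $S'\subset S$ that generates $\Gamma$ and has at most $2(\log_2m+\nu)$ elements. To find one, take at most $\log_2m$ elements that generate $A$. Together with $(\Gamma')^p$, they generate a subgroup of index $1$ or $p$ in $\Gamma$. So one further element for each prime $p$ dividing $|\Gamma'|$ suffices.

We now describe the variations. A \emph{gadget} prescribes some squares to be switched in the rows, a path $P$ in the resulting $2$-factor, and some \emph{alternatives}. These are paths with the same ends and vertex set as $P$, and $P$ counts as one of them. We use three kinds of gadgets, together with their translates.

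\begin{defn}
A \emph{patch} of length $h\ge3$ with \emph{rungs} $s,t\in S$ has vertices
\[ (i,0)=w_{i_0+i}t,\qquad (i,1)=w_{i_0+i},\qquad (i,2)=w_{i_0+i}s\qquad(-1\le i\le h+4), \]
which are required to be distinct; $i_0$ is arbitrary. Let $Q(i,j)$ be the square $(i,j)$, $(i+1,j)$, $(i+1,j+1)$, $(i,j+1)$. Switch $Q(0,0)$, $Q(h+1,1)$ and $Q(h+2,0)$. Columns $1$ to $h+2$ are then covered by the path
\[ P:\ (1,2),\dots,(h+1,2),(h+1,1),\dots,(1,1),(1,0),\dots,(h+2,0),(h+2,1),(h+2,2). \]
For $1\le i'<i\le h$, switching $Q(i,0)$ detaches a cycle from $P$, and switching $Q(i',1)$ reattaches it. The results are the alternatives. The squares $Q(-1,1)$ and $Q(h+3,1)$ are the \emph{links} of the patch.
\end{defn}

\begin{defn}
Suppose $w_i=a^i$ and $a^j\in S$, with $1\le j\le8$. The \emph{chord} gadget switches nothing. It consists of the path $P=w_0,w_1,\dots,w_{j+1}$, with the alternative $w_0,w_j,w_{j-1},\dots,w_1,w_{j+1}$.
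\end{defn}

\begin{defn}
Let $s\in S\cap H$ and $b\in S\setminus H$, and let $Q=q_1q_2q_3q_4$ be an $s$-square with four distinct vertices in $H$. Deleting from $W$ the edge that enters each $q_i$ leaves paths $W_i$ starting at $q_i$. Number the vertices so that $W_1$ is longest and $q_2q_3$, $q_4q_1$ are the $s$-edges. Let $U_i$ be the path that runs from $q_i$ along $W_i$, crosses a $b$-edge, and returns along $W_ib$ to $q_ib$.

The \emph{sun} gadget switches the $b$-square on the edge of $W$ that follows $W_1$. This merges $W$ and $Wb$ into a cycle containing $U_1$. The path $P$ is the rest of that cycle, and its alternative is the rest of the cycle $U_1\,U_2^{-1}\,U_3\,U_4^{-1}$. The vertices of the gadget are those of $P$ and of the switched square.
\end{defn}

\begin{defn}
A gadget is \emph{effective} for $p$ if, for some choice of parallel edges, replacing $P$ by some alternative changes $\varphi_p$. Given a list of gadgets, a prime dividing $|K|$ is \emph{residual} if no gadget on the list is effective for it.
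\end{defn}

Effectiveness is preserved by translation.

\begin{lem}\label{effect}
\begin{enumerate}
\item If, for each $s\in S$, some alternative of a listed gadget uses an edge labeled $s^{\pm1}$, then every residual prime is simple.
\item Suppose $p$ is simple, and the patch of length $3$ with rungs $s,t$ exists and is ineffective for every $i_0$. Then $f_s$ is constant and $f_t=-f_s$.
\item If $p$ is simple, $f_b=0$ and $\varphi_p(Q)\ne0$, then the sun on $Q$ and $b$ is effective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If some $s$-edge lies on a digon with $\varphi_p\ne0$, then so does every $s$-edge, by transitivity. An alternative through such an edge then takes two different values of $\varphi_p$.

(2) The alternative given by $i',i$ changes the voltage by $\varphi_p(Q(i',1))-\varphi_p(Q(i,0))$. So $Q(1,1)$, $Q(2,0)$, $Q(3,0)$ and $Q(2,1)$ all have the same value. Finally, $Q(i,1)$ has value $f_s(i_0+i)$ and $Q(i,0)$ has value $-f_t(i_0+i)$.

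(3) The merged cycle is a signed sum of $b$-squares. The cycle $U_1U_2^{-1}U_3U_4^{-1}$ is $Q$ plus such a sum.
\end{proof}

\begin{lem}\label{assemble}
Choose a row in each coset of $H$, and disjoint gadgets on these rows, such that no sun shares a row with another gadget. Let $\mathcal T$ be a set of squares between the chosen rows that are disjoint from each other and from the gadgets. Suppose $\mathcal T$ and the gadgets together connect all the rows.
\begin{enumerate}
\item Switching the prescribed squares, some links, and some members of $\mathcal T$ gives a Hamilton cycle $\Theta$ of $Z$ that contains the path $P$ of every gadget.
\item Suppose the rows are $2$-colored so that each switched square joins rows of different colors. Then $\Theta$ runs forward on the rows of one color and backward on the others.
\item Suppose, in addition, that the number of rows is even, that $2$ is simple, and that $\varphi_2=1$ on every switched square. Then $\varphi_2(\Theta)=1$.
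\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the result of the prescribed switches. The vertices of each patch are connected by $F$ and the links, and the two rows of each sun form one cycle of $F$. So Lemma~\ref{merge} applies to the links and $\mathcal T$, which proves~(1).

Orient the rows according to their colors. Each switch preserves this orientation and multiplies the successor permutation by a transposition, which proves (2). In (3) the number of switches must therefore be odd. The rows all have the same value of $\varphi_2$, so together they contribute~$0$.
\end{proof}

\begin{lem}\label{finish}
Suppose a Hamilton cycle $\Theta$ of $Z$ contains the paths $P$ of a family of disjoint translates of listed gadgets. Suppose that $k$ of these gadgets are assigned to each nonresidual prime and are effective for it. If every residual prime $p$ is simple and has $\varphi_p(\Theta)\ne0$, then $X$ is hamiltonian.
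\end{lem}

\begin{proof}
In each gadget, fix an alternative and parallel edges that show it to be effective for its prime. The replacements can be made independently, and their effects on the voltage add. By Lemma~\ref{sieve}, some choice makes $\varphi_p$ nonzero for all nonresidual $p$. No replacement affects a residual prime. Now apply Lemma~\ref{fgl}.
\end{proof}

Two propositions complete the proof. They differ in whether some element of $S$ has large order in $A$. We begin with the easier one.

\begin{prop}
If every element of $S$ has order less than $L$ in $A$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
If $A$ is the union of three subgroups of index $2$, then one of them meets $S$ in a set $S_1$ with $|\langle S_1\rangle|\ge m^{1/3}$. Otherwise let $S_1=S$. Adjoining elements of $S_1$ one at a time, we reach a subgroup $B$ of $A$ with $L\le|B|<L^2$. Let $S_0\subset S_1$ be a minimal symmetric generating set of $B$. Since $|A:B|>L^2$, the set $S$ meets at least three nontrivial cosets of $H$ in $\Gamma$.

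List all suns, and all patches of length $3$ whose rungs lie in distinct nontrivial cosets of $H$. Let $p$ be residual. We apply the three parts of Lemma~\ref{effect}. By (1), $p$ is simple. By (3), $f_s\ne0$ for some $s\notin H$. By (2), applied to three cosets, $p=2$ and $f_t=1$ for every $t\in S\setminus H$. Thus only $2$ can be residual. If it is, then Lemma~\ref{cayley} applies to the subgroup $N^2$, so $|A:B|$ is even by our choice of $S_1$. Hence $|\Gamma:H|$ is even.

Take $k$ copies of an effective gadget for each nonresidual prime. Since $|\Gamma:H|>m^{4/5}$, we can translate them greedily so that different gadgets occupy disjoint, nonadjacent sets of vertices of $\Cay(\Gamma/H;S')$. The rungs of the patches and the $b$-edges of the suns form a forest on $\Gamma/H$. Extend it to a spanning tree, using edges labeled in $S'$.

Choose the rows along this tree, so that an edge labeled $s$ leads from the row $gW$ to the row $gsW$. Then translate each gadget by an element of $H$ so that it lies on the chosen rows. Every tree edge outside the forest has at most one end occupied by a gadget. A gadget leaves at least $|H|/4-10$ edges of each of its rows untouched, and the tree has degree at most $|S'|+2$. So we can greedily choose a set $\mathcal T$ of disjoint squares, one for each of these tree edges, that avoids the gadgets.

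Color the rows by the bipartition of the tree. Lemma~\ref{assemble} gives a Hamilton cycle $\Theta$, with $\varphi_2(\Theta)=1$ if $2$ is residual. So Lemma~\ref{finish} applies.
\end{proof}

In the remaining case we take $S_0=\{a,a^{-1}\}$, and $a$ must be chosen with some care. The next lemma takes place in $A$.

\begin{lem}\label{direction}
If some element of $S$ has order at least $L$, then there is such an element $a$ with the following property.
\begin{enumerate}
\item If $m$ is even, there are $b,b'\in S$ with $b,b',b^{-1}b'\notin a^{[16]}$.
\item If $m$ is odd, then for each $s\in S\setminus a^{[8]}$ there is some $t\in S$ with $t,s^{-1}t\notin a^{[8]}$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any $a\in S$ of order at least $L$.

(1) Since $X/N$ is not narrow, there is some $b\in S\setminus a^{[16]}$. If there is no $b'$, then $S\subset a^{[16]}\cup ba^{[16]}$. Applying this to $b^{-1}$ gives $b^2\in a^{[16]}$. Hence $|A:\langle a\rangle|\le2$ and $s^2\in a^{[48]}$ for all $s\in S$, so $X/N$ is narrow after all.

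(2) If $a$ fails, the same argument gives $t^2\in a^{[24]}$ for all $t\in S$. Square roots in $A$ are unique, so $S=\{u^j:j\in J\}$ for a generator $u$ of $A$ and a symmetric set $J\subset[-24,24]$. Replacing $u$ by a power, we may assume $\gcd J=1$. Let $h=\max J$. If $h\le2$, then $u\in S\subset u^{[8]}$, and we replace $a$ by $u$. If $h\ge3$, then $J$ meets at least two nonzero residue classes modulo $h$, because it is symmetric and $\gcd J=1$. Since $m$ is large, $u^h$ then has the required property, and its order is at least $m/24\ge L$.
\end{proof}

\begin{prop}
If some element of $S$ has order at least $L$ in $A$, then $X$ is hamiltonian.
\end{prop}

\begin{proof}
Choose $a$ by Lemma~\ref{direction}, and let $S_0=\{a,a^{-1}\}$ and $w_i=a^i$. The rows are the cosets of $H=\langle a\rangle$ in $\Gamma$. Call an element of $\Gamma$ \emph{short} if it lies in $a^{[8]}$, and \emph{long} otherwise. A patch of length $3$ with rungs $s,t$ exists whenever $s$, $t$ and $s^{-1}t$ are long.

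Every long $s\in S$ is a rung of such a patch. If $m$ is even, we can take $t=b$ or $t=b'$. If $m$ is odd, then Lemma~\ref{direction} provides $t$, unless $s=a^j$ in $A$ with $|j|\le8$. In that event take $t=s^{-1}$. If $s^2$ were short, it would equal $a^{2j}$, and then $s=a^j$ in $\Gamma$ because $|\Gamma|$ is odd.

List all these patches and all chords. If $m$ is even, list also the patch of length $10$ with rungs $b,b'$. Give this patch one extra alternative for each $a^j\in S$ with $2\le j\le8$: detach a cycle by switching $Q(2,0)$, and reattach it by switching the $a^j$-square $(1,0),(2,0),(j+2,0),(j+1,0)$.

\smallskip
\emph{Step 1. The residual primes.}
Let $p$ be residual. It is simple, by Lemma~\ref{effect}(1). Put $x=\chi(a)$ and $f(s)=f_s(0)$, so that $f_s(i)=x^if(s)$. Fix $s\in S$ with $f(s)\ne0$.

We claim that $x=1$. If not, Lemma~\ref{effect}(2) gives $f(t)=0$ for every long $t\in S$. So we may assume $s=a^j$ with $2\le j\le8$. Let $\tau$ be the value of $\varphi_p$ on the cycle $w_0,w_j,w_{j-1},\dots,w_0$. Then $f(s)=(x-1)\tau$, and the chord gadget changes $\varphi_p$ by $(x+1)\tau$. Hence $x=-1$ has order~$2$, so $m$ is even. But now $f_b=f_{b'}=0$, so the extra alternative for $s$ changes $\varphi_p$ by the nonzero value of an $s$-square. This contradiction proves the claim.

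For $g\in\Gamma$, take a walk $R$ from $1$ to $g$. Let $f(g)$ be the value of $\varphi_p$ on the closed walk that goes from $1$ to $a$, follows $aR$, steps to $g$, and returns along $R$. Since $x=1$, this does not depend on $R$. We have
\[ f(gg')=f(g)+\chi(g)f(g'),\qquad f(a)=0, \]
so $f$ vanishes on $H$ and is constant on its cosets. By Lemma~\ref{effect}(2),
\begin{equation}\label{dich}
\text{for long } t,t'\in S,\quad\text{either } t^{-1}t' \text{ is short or } f(t')=-f(t).
\end{equation}
Comparing with $s$, we see that $f(t)\ne0$, and hence $t\notin H$, for every long $t\in S$.

If $p=2$, then $f$ is a homomorphism of $\Gamma/H$ onto $\Z_2$ that sends every long generator to $1$. So the coloring of the rows by $f$ satisfies the hypotheses of Lemma~\ref{assemble}(2) and (3).

Suppose $p$ is odd. By \eqref{dich}, the long generators lie in at most two cosets of $H$, and two in the same coset differ by a short element. If $s^{-1}\in sH$, then inversion fixes each of these cosets. It follows that $|\Gamma:H|\in\{2,4\}$ and $t^2\in a^{[16]}$ for all $t\in S$. Then $m$ is even by Lemma~\ref{cayley}, and $X/N$ is narrow, contrary to Assumption~\ref{big}. So the cosets are $sH\ne s^{-1}H$. Therefore $\Gamma=\langle a,s\rangle$ is abelian and $l=|\Gamma:H|\ge3$. Moreover $-\chi(s)^{-1}f(s)=f(s^{-1})=-f(s)$, so $\chi$ is trivial.

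\smallskip
\emph{Step 2. The cycle $\Theta$.}
Call sets $U,U'\subset\Gamma$ \emph{separated} if $U\cap U'a^{[16]}=\emptyset$. Take $k$ copies of an effective gadget for each nonresidual prime. Each has at most $48$ vertices, and $|H|\ge L$, so we can translate them by powers of $a$ until they are pairwise separated. Take a spanning tree of $\Cay(\Gamma/H;S')$, and greedily choose one square for each of its edges, so that these squares are separated from each other and from the gadgets. Call this set $\mathcal T$, and let $\Theta$ be given by Lemma~\ref{assemble}. By Step~1, $\varphi_2(\Theta)=1$ if $2$ is residual. If no odd prime is residual, Lemma~\ref{finish} completes the proof.

\smallskip
\emph{Step 3. Odd residual primes.}
Suppose there is one. Fix a long $s\in S$, and number the rows $R_i=s^{i-2}H$ for $1\le i\le l$. The patches lie on $R_1,R_2,R_3$, with $R_2$ in the middle. In Step~2, take $S'=\{a^{\pm1},s^{\pm1}\}$ and let the tree be the path $R_1,\dots,R_l$.

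Draw the rows as parallel circles on a cylinder, with the $s$-edges vertical. The other long generators slant by at most $8$ positions. By separation, the switched squares are therefore parallelograms with disjoint interiors, and $\Theta$ is a simple closed curve. For each odd residual $p$, all rows have the same value of $\varphi_p$, and all these parallelograms, oriented counterclockwise, have the value $f(s)\ne0$.

Suppose $l$ is even. Take the annuli between $R_i$ and $R_{i+1}$ for odd $i$. Cut out the $n_1$ switched squares that lie in them, and attach the $n_2$ other switched squares. The resulting planar region has boundary $\Theta$, so it is a disk. Its Euler characteristic is $n_1-n_2$, so $n_1-n_2=1$. The boundary of each annulus has $\varphi_p=0$. Hence
\[ \varphi_p(\Theta)=\pm(n_2-n_1)f(s)\ne0 \]
for every odd residual $p$, and Lemma~\ref{finish} applies.

Suppose $l$ is odd. Then $2$ is not residual. By Lemma~\ref{assemble}(2), we may assume that $\Theta$ runs forward on both $R_1$ and $R_l$. Since $|H|\ge L$, there are consecutive vertices $u_0,\dots,u_{k+1}$ of $R_l$ such that neither they nor the vertices $u_is\in R_1$ meet a gadget or a member of $\mathcal T$. For $0\le i\le k$, switching the square $u_i,u_{i+1},u_{i+1}s,u_is$ reverses a segment of $\Theta$. It gives a Hamilton cycle $\Theta_i$ that still contains the path $P$ of every gadget.

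Let $\tau_i$ be the value of $\varphi_p$ on the cycle that goes from $u_i$ to $u_is$ and returns backward along $\Theta$. Then
\[ \varphi_p(\Theta_i)=\varphi_p(\Theta)+\tau_i+\tau_{i+1} \qquad\text{and}\qquad \tau_{i+1}-\tau_i=f(s). \]
Thus $\varphi_p(\Theta_i)=\varphi_p(\Theta_0)+2if(s)$ for every residual $p$. By the Chinese remainder theorem and Lemma~\ref{sieve}, applied with $k$ equal increments, some $i$ makes this nonzero for all residual primes at once. Lemma~\ref{finish} applies to that $\Theta_i$.
\end{proof}

\begin{rem}\label{limit}
Narrow quotients of even order need a different argument, because $Z$ may have no Hamilton cycle that lifts. Let $p$ be an odd prime, and let $r>1$ be odd with $r\equiv1\pmod p$. Take $G=D_{2p}\times\Z_r$, generated by $a=(\rho,1)$ and $b=(\sigma,0)$, where $\rho$ is a rotation of order $p$ and $\sigma$ is a reflection. For the corresponding Cayley graph, $Z=X/G'$ is the prism over an $r$-cycle. Each of its Hamilton cycles is a translate of $a^{r-1}ba^{1-r}b$, whose voltage is trivial. The same configuration requires special treatment in~\cite{LMM}.
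\end{rem}

\end{document}
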